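\documentclass[leqno]{article}
\usepackage{amsthm, amsmath, amssymb}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newtheorem{question}{Question}

\newcommand{\xto}[1]{\stackrel{#1}{\to}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Hi}{\mathcal{H}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\phi}{\varphi}

\title{Boundary values from the quotient kernel: \\
A short proof of Dahlin's Julia--Carath\'eodory theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dahlin extended the Julia--Carath\'eodory theorem to maps $\phi$ between
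arbitrary sets, equipped with reproducing kernels $k$ and $t$, for which the
quotient $q=k/(t\circ\phi)$ is positive. We prove his theorem in full from the
Riesz representation theorem and the uniform boundedness principle. The boundary
value of $\phi$ is read off from one inner product in the space of $q$. No
embedding of this space into that of $k$ is needed, so Schur products and
weighted composition operators drop out of the argument. We also lower the
constant in the theorem to its optimal value, which is attained in the weighted
Dirichlet spaces.
\end{abstract}

\tableofcontents

\section{Introduction}

Write $\D$ for the open unit disk and $\T$ for the unit circle. Our starting
point is the following result of Julia \cite{julia} and Carath\'eodory
\cite{caratheodory}.

\begin{theorem*}[Julia--Carath\'eodory]
Let $\phi:\D\to\D$ be analytic and let $\zeta\in\T$. The number
\[
 c=\liminf_{z\to\zeta}\frac{1-|\phi(z)|^2}{1-|z|^2}
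\]
is finite if and only if, for some $\lambda\in\T$, the quotient
$(1-\phi(z)\overline\lambda)/(1-z\overline\zeta)$ has a finite nontangential
limit at $\zeta$. That limit is then $c>0$, and $\phi$ and $\phi'$ tend
nontangentially to $\lambda$ and $c\lambda\overline\zeta$.
\end{theorem*}

Sarason \cite{sarason-paper}, \cite[Chapter VI]{sarason-book} recognized the
first quotient as the squared norm of a kernel function in a de Branges--Rovnyak
space, and based a Hilbert space proof on this. Jury \cite{jury} carried the
method to Schur--Agler maps of the ball. In the disk, larger approach regions
have been studied by Duan, Li and Mashreghi \cite{dlm} and by Luo and Malman
\cite{luo-malman}. Dahlin \cite{dahlin} found a version that needs no analytic
structure, and this version is our subject.

His setting, defined precisely in \S2, consists of reproducing kernels $k$ on $X$
and $t$ on $Y$. A point $\xi$ of the \emph{reproductive boundary} $\partial_kX$
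is given by a pointwise limit $k_\xi=\lim k_{x_n}$ that lies outside the Hilbert
space $\Hi(k)$, and one writes $x_n\xto{k}\xi$. Stolz regions and horodisks are
replaced by
\begin{align*}
 \Gamma_k(M,\xi)&=\{x\in X: k(x,x)\leq M|k_\xi(x)|\},\\
 E_k(M,\xi)&=\{x\in X: k(x,x)\leq M|k_\xi(x)|^2\}.
\end{align*}
Analytic selfmaps are replaced by \emph{composition factors}, the maps
$\phi:X\to Y$ for which
\[
 q(x,y)=\frac{k(x,y)}{t(\phi(x),\phi(y))}
\]
is a reproducing kernel. Four hypotheses are placed on $t$.
\begin{enumerate}[label=(\Alph*)]
\item Each $\lambda\in\partial_tY$ admits a constant $a_\lambda$ with
$|t_\lambda(y)|\leq a_\lambda t(y,y)$ for all $y\in Y$.
\item For some $b>0$ we have $|t|>b$ on $Y\times Y$.
\item If $\lambda\in\partial_tY$ and $|t_\lambda(y_n)|\to\infty$, then
$y_n\xto{t}\lambda$.
\item Every sequence with $t(y_n,y_n)\to\infty$ has a subsequence that
$t$-converges to a point of $\partial_tY$.
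\end{enumerate}

\begin{theorem*}[Dahlin {\cite[\S3, Theorem 1]{dahlin}}]
Assume (A)--(D). Let $\phi$ be a composition factor, and let $\xi\in\partial_kX$
be approached by some $\Gamma_k(M,\xi)$. These three conditions are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $c:=\liminf_{x\xto{k}\xi}q(x,x)$ is finite.
\item For some $\lambda\in\partial_tY$, the function
$q_\xi=k_\xi/(t_\lambda\circ\phi)$ lies in $\Hi(q)$.
\item Every $f\in\Hi(q)$ has a $\Gamma_k$-limit at $\xi$.
\end{enumerate}
They imply that $\lambda$ is the $E_k$-limit of $\phi$ at $\xi$, and that
$0<\|q_\xi\|^2\leq c\leq(Ma_\lambda\|q_\xi\|)^2$ whenever $\Gamma_k(M,\xi)$
approaches $\xi$.
\end{theorem*}

The main step is to show that (ii) forces $\phi$ to tend to $\lambda$. Dahlin's
proof, the only one we know in this generality, does this by moving $q_\xi$ into
$\Hi(k)$. It combines positivity of $t\circ\phi$, the kernel criterion for
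membership in $\Hi(q)$, Schur's product theorem and the kernel criterion for
boundedness of a weighted composition operator to get $\Hi(q)\subset\Hi(k)$
\cite[Propositions 1 and 3]{dahlin}. It then applies a growth estimate for
$\Hi(k)$ \cite[Lemma 2]{dahlin}. Jury's proof in the ball also uses an inclusion
followed by a growth estimate.

We replace this chain of results by the identity
\begin{equation}\label{eq:identity}
 \frac{1}{t_\lambda(\phi(x))}=\la q_\xi,u_x\ra,
 \qquad\text{where}\quad u_x=\frac{q_x}{\,\overline{k_\xi(x)}\,}.
\end{equation}
It is the reproducing property in $\Hi(q)$, and holds under (ii) wherever
$k_\xi(x)\neq0$. Given (B), the inequality defining $E_k(M,\xi)$ bounds
$\|u_x\|$, and $u_x\to0$ pointwise as $x$ tends to $\xi$ in that region. So the
inner product tends to $0$, and (C) gives $\phi(x)\xto{t}\lambda$.

This also avoids a small gap in \cite{dahlin}: the inclusion
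$\Hi(q)\subset\Hi(k)$ can fail under (A)--(D), see Example~\ref{ex:inclusion}. In
addition we improve the upper bound to $c\leq Ma_\lambda\|q_\xi\|^2$, which is
optimal. The rest of the plan is not new. The order of the implications, the
Cauchy--Schwarz estimate on $\Gamma_k(M,\xi)$ and the use of uniform boundedness
come from Sarason, in the form given to them by Jury and Dahlin. Weakly null
multiples of kernel functions also underlie the growth estimates of the last two
authors. What is new is the use of the vectors $u_x$ inside $\Hi(q)$.

Definitions and one standard lemma occupy \S2, and the theorem is proved in \S3.
In \S4 we return to Julia's lemma and compute $c$ in the weighted Dirichlet
spaces, and \S5 poses a question. References to \cite{dahlin} are to its arXiv
version.

\section{Preliminaries}

\subsection{Reproducing kernels}
A \emph{reproducing kernel} on a nonempty set $X$ is a positive semidefinite
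function $k:X\times X\to\C$. Put $k_x=k(\cdot,x)$. The Hilbert space $\Hi(k)$
consists of functions on $X$, the $k_x$ span a dense subspace of it, and
$f(x)=\la f,k_x\ra$ for $f\in\Hi(k)$ \cite{aronszajn}. In particular
$\|k_x\|^2=k(x,x)$. We need only the following well known fact.

\begin{lemma}\label{lem:weak}
If $(f_n)$ is bounded in $\Hi(k)$ and converges pointwise to a function $f$, then
$f\in\Hi(k)$, $f_n\to f$ weakly, and $\|f\|\leq\liminf\|f_n\|$.
\end{lemma}
\begin{proof}
The functionals $\la\cdot,f_n\ra$ are uniformly bounded and converge at each
$k_x$. By density they converge everywhere, to a functional $\la\cdot,h\ra$ with
$\|h\|\leq\liminf\|f_n\|$. Testing on $k_x$ gives $h(x)=f(x)$.
\end{proof}

\subsection{Composition factors}
This definition and the next two are taken from \cite{dahlin}.

\begin{definition}
Let $k$ and $t$ be reproducing kernels on $X$ and $Y$, where $t$ has no zeros. A
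map $\phi:X\to Y$ is a \emph{composition factor} of $k$ with $t$ if
$q(x,y)=k(x,y)/t(\phi(x),\phi(y))$ is a reproducing kernel on $X$. We call $q$
the \emph{quotient kernel}.
\end{definition}

\subsection{Reproductive boundary}
\begin{definition}
Each pointwise limit of a sequence $(k_{x_n})$ is denoted by $k_\xi$, with one
label $\xi$ for each limit function. We then say that $(x_n)$
\emph{$k$-converges} to $\xi$ and write $x_n\xto{k}\xi$. The \emph{reproductive
boundary} is $\partial_kX=\{\xi:k_\xi\notin\Hi(k)\}$.
\end{definition}

If $x_n\xto{k}\xi\in\partial_kX$, then $(k_{x_n})$ has no bounded subsequence by
Lemma~\ref{lem:weak}. That is,
\begin{equation}\label{eq:diagonal}
 k(x_n,x_n)\to\infty.
\end{equation}
For $F:X\to[0,\infty)$, we let $\liminf_{x\xto{k}\xi}F(x)$ be the infimum of all
limits in $[0,\infty]$ of sequences $F(x_n)$ with $x_n\xto{k}\xi$. We do not
assume that it is attained.

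\subsection{Approach regions}
\begin{definition}
For $\xi\in\partial_kX$ and $M>0$, let $\Gamma_k(M,\xi)$ and $E_k(M,\xi)$ be the
sets displayed in \S1. The set $\Gamma_k(M,\xi)$ \emph{approaches} $\xi$ if it
contains a sequence $x_n\xto{k}\xi$. A function $f:X\to\C$ has
\emph{$\Gamma_k$-limit} $w\in\C$ at $\xi$ if $f(x_n)\to w$ whenever
$x_n\xto{k}\xi$ within some $\Gamma_k(M,\xi)$. A map $\phi:X\to Y$ has
\emph{$E_k$-limit} $\lambda$ at $\xi$ if $\phi(x_n)\xto{t}\lambda$ whenever
$x_n\xto{k}\xi$ within some $E_k(M,\xi)$.
\end{definition}

\subsection{Examples}
The examples are not used in the proof of the theorem.

\begin{example}\label{ex:disk}
For $k(z,w)=(1-z\overline w)^{-\alpha}$ on $\D$, with $0<\alpha\leq1$, the
reproductive boundary is $\T$ and $k$-convergence is ordinary convergence. The
sets
\[
 \Gamma_k(M,\zeta)=\{z\in\D:|1-z\overline\zeta|\leq M^{1/\alpha}(1-|z|^2)\}
\]
are the nontangential regions. When $M>2^{-\alpha}$ they contain $r\zeta$ for $r$
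near $1$, so they approach $\zeta$. The Szeg\H{o} kernel, $\alpha=1$, satisfies
(A)--(D) with $a_\lambda=2$ and $b=\frac12$.
\end{example}

\begin{example}\label{ex:min}
Let $\N=\{1,2,\ldots\}$, let $g:\N\to[\frac12,2]$ satisfy $g(n)\to1$, and put
\[
 t(m,n)=g(m)g(n)\min(m,n).
\]
A sequence in $\N$ either has a constant subsequence or tends to infinity. In the
second case its kernel functions tend to $t_\infty(m)=mg(m)$. This function is
not in $\Hi(t)$, because $t_\infty(m)^2/t(m,m)=m$ is unbounded. Thus
$\partial_t\N=\{\infty\}$, and (A)--(D) hold with $a_\infty=\sup 1/g$ and
$b=\frac15$.
\end{example}

\section{Main theorem}

The following statement contains Dahlin's theorem. All norms and inner products
in the statement and its proof are those of $\Hi(q)$.

\begin{theorem}\label{thm:main}
Let $k$ and $t$ be reproducing kernels on $X$ and $Y$, with $t$ satisfying
(A)--(D). Let $\phi:X\to Y$ be a composition factor with quotient kernel $q$, and
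let $\xi\in\partial_kX$ be approached by some $\Gamma_k(M,\xi)$. These three
conditions are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $c:=\liminf_{x\xto{k}\xi}q(x,x)$ is finite.
\item For some $\lambda\in\partial_tY$, the function
$q_\xi=k_\xi/(t_\lambda\circ\phi)$ lies in $\Hi(q)$.
\item Every $f\in\Hi(q)$ has a $\Gamma_k$-limit at $\xi$.
\end{enumerate}
When they hold, $\lambda$ is unique and is the $E_k$-limit of $\phi$ at $\xi$,
the limit in (iii) is $\la f,q_\xi\ra$, and
\[
 0<\|q_\xi\|^2\leq c\leq Ma_\lambda\|q_\xi\|^2\leq(Ma_\lambda\|q_\xi\|)^2
\]
whenever $\Gamma_k(M,\xi)$ approaches $\xi$.
\end{theorem}

\begin{proof}
By (B), $|t_\lambda|\geq b$ for each $\lambda\in\partial_tY$. So $q_\xi$ is
defined for each such $\lambda$, and from $q_x=k_x/(t_{\phi(x)}\circ\phi)$ we get
\begin{equation}\label{eq:pointwise}
 x_n\xto{k}\xi\ \text{ and }\ \phi(x_n)\xto{t}\lambda
 \quad\Longrightarrow\quad q_{x_n}\to q_\xi\ \text{ pointwise}.
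\end{equation}

(i)$\Rightarrow$(ii). Take any $x_n\xto{k}\xi$ with $q(x_n,x_n)\to L<\infty$.
Then $t(\phi(x_n),\phi(x_n))\to\infty$ by \eqref{eq:diagonal}, so by (D) we may
pass to a subsequence with $\phi(x_n)\xto{t}\lambda\in\partial_tY$. By
\eqref{eq:pointwise} and Lemma~\ref{lem:weak}, $q_\xi\in\Hi(q)$ and
$\|q_\xi\|^2\leq L$.

(ii)$\Rightarrow$(iii). Let $x_n\xto{k}\xi$ within $E_k(M,\xi)$ or within
$\Gamma_k(M,\xi)$, for any $M>0$. In both cases $|k_\xi(x_n)|\to\infty$ by
\eqref{eq:diagonal}. Dropping finitely many terms, we have $|k_\xi(x_n)|\geq1$
and hence $x_n\in E_k(M,\xi)$. By (B), the vectors
$u_n=q_{x_n}/\overline{k_\xi(x_n)}$ satisfy
\[
 \|u_n\|^2\leq\frac{k(x_n,x_n)}{b\,|k_\xi(x_n)|^2}\leq\frac Mb,
 \qquad
 |u_n(y)|\leq\frac{|k_{x_n}(y)|}{b\,|k_\xi(x_n)|}\to0\quad(y\in X).
\]
Lemma~\ref{lem:weak} gives $1/t_\lambda(\phi(x_n))=\la q_\xi,u_n\ra\to0$, so
$\phi(x_n)\xto{t}\lambda$ by (C). In particular $\phi$ has $E_k$-limit $\lambda$.

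If the sequence lies in $\Gamma_k(M,\xi)$, then (A) and Cauchy--Schwarz give
\begin{equation}\label{eq:gamma}
 \|q_{x_n}\|^2\leq\frac{M|k_\xi(x_n)|}{t(\phi(x_n),\phi(x_n))}
 \leq Ma_\lambda|q_\xi(x_n)|\leq Ma_\lambda\|q_\xi\|\,\|q_{x_n}\|.
\end{equation}
So $(q_{x_n})$ is bounded. By \eqref{eq:pointwise} and Lemma~\ref{lem:weak},
$f(x_n)=\la f,q_{x_n}\ra\to\la f,q_\xi\ra$ for every $f\in\Hi(q)$.

(iii)$\Rightarrow$(i). By hypothesis some $\Gamma_k(M,\xi)$ contains a sequence
$x_n\xto{k}\xi$. Since $\la f,q_{x_n}\ra$ converges for every $f\in\Hi(q)$, the
uniform boundedness principle shows that $q(x_n,x_n)=\|q_{x_n}\|^2$ is bounded.

Finally, assume (i)--(iii) and let $x_n\xto{k}\xi$ within $\Gamma_k(M,\xi)$. Any
$\lambda$ as in (ii) is the limit of $\phi(x_n)$, so $\lambda$ is unique. Hence
the first step produces the same $q_\xi$ for every $L$, and $\|q_\xi\|^2\leq c$.
Also $q_\xi\neq0$, because $k_\xi\notin\Hi(k)$ is not the zero function. Taking
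$f=q_\xi$ gives $q_\xi(x_n)\to\|q_\xi\|^2$, so \eqref{eq:gamma} yields
$c\leq Ma_\lambda\|q_\xi\|^2$. These bounds force $Ma_\lambda\geq1$, which gives
the last inequality.
\end{proof}

\begin{remark}
The proof never uses $\Hi(t)$ or the positive semidefiniteness of $t$. It applies
unchanged to any function $t:Y\times Y\to\C$ that is positive on the diagonal, if
$\partial_tY$ is replaced by any set of pointwise limits of sequences $(t_{y_n})$
for which (A)--(D) hold.
\end{remark}

\begin{example}[The inclusion $\Hi(q)\subset\Hi(k)$ can fail]\label{ex:inclusion}
In \cite[\S3]{dahlin} this inclusion rests on the assertion that (B) implies
$1\in\Hi(t)$. In Example~\ref{ex:min}, take $1/g(n)=1+(-1)^n/(2\sqrt n)$. The
vectors $t_{n+1}/g(n+1)-t_n/g(n)$ are orthonormal, so by Bessel's inequality
\[
 \sum_{n\geq1}\left|\frac{f(n+1)}{g(n+1)}-\frac{f(n)}{g(n)}\right|^2<\infty,
 \qquad f\in\Hi(t).
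\]
For $f=1$ the $n$th term is at least $1/(n+1)$, so $1\notin\Hi(t)$. Now let $k=t$
and let $\phi$ be the identity. Then $q\equiv1$ and $\Gamma_k(2,\infty)=\N$, so
Theorem~\ref{thm:main} applies, but $q_\infty=1\notin\Hi(k)$. Dahlin's argument
can be repaired with its own tools, by placing $q_\xi\cdot(t_y\circ\phi)$ in
$\Hi(k)$ for a fixed $y\in Y$.
\end{example}

\begin{example}[The constant $Ma_\lambda$ is optimal]
Let $t(m,n)=\min(m,n)$ on $\N$, so that $a_\infty=1$. Given $M\geq1$, put
$q(m,n)=1+(M-1)\delta_{mn}$ and $k(m,n)=\min(m,n)+(M-1)m\delta_{mn}$. The identity
map is a composition factor with quotient kernel $q$. As in
Example~\ref{ex:min}, $k_\infty(m)=m$ defines a point of $\partial_k\N$, and
$\Gamma_k(M,\infty)=\N$. Here $c=M$ and $q_\infty\equiv1$. The $\Gamma_k$-limit of
$q_\infty$ is $\|q_\infty\|^2$, so $\|q_\infty\|=1$ and
$c=Ma_\infty\|q_\infty\|^2$.
\end{example}

\section{Applications}

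\subsection{Julia's lemma}
Assume the equivalent conditions of Theorem~\ref{thm:main}. Applying
Cauchy--Schwarz to \eqref{eq:identity} gives
\[
 \frac{t(\phi(x),\phi(x))}{|t_\lambda(\phi(x))|^2}
 \leq\|q_\xi\|^2\frac{k(x,x)}{|k_\xi(x)|^2}
 \leq c\,\frac{k(x,x)}{|k_\xi(x)|^2}
\]
wherever $k_\xi(x)\neq0$. For $t=k$ this is Dahlin's form of Julia's lemma, with
his proof \cite[Lemma 3]{dahlin}. Thus Julia's lemma and the $E_k$-limit of
$\phi$ come from the same inner product.

\subsection{Weighted Dirichlet spaces on the unit disk}
Let $0<\alpha<1$, and let $\mathcal D_\alpha=\Hi(k)$ for
$k(z,w)=(1-z\overline w)^{-\alpha}$. A map $\phi:\D\to\D$ is a contractive
multiplier of $\mathcal D_\alpha$ exactly when
$k(z,w)(1-\phi(z)\overline{\phi(w)})$ is positive semidefinite, that is, when
$\phi$ is a composition factor of $k$ with the Szeg\H{o} kernel. For these maps
the upper bound of Theorem~\ref{thm:main}, optimized over $M$, is always an
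equality.

\begin{corollary}\label{cor:dirichlet}
Let $\phi:\D\to\D$ be a contractive multiplier of $\mathcal D_\alpha$, let
$\zeta\in\T$, and suppose that
\[
 c=\liminf_{z\to\zeta}\frac{1-|\phi(z)|^2}{(1-|z|^2)^\alpha}<\infty.
\]
Then, for some $\lambda\in\T$, the function
$q_\zeta(z)=(1-\phi(z)\overline\lambda)/(1-z\overline\zeta)^\alpha$ has
nontangential limit $\|q_\zeta\|^2=2^{\alpha-1}c$ at $\zeta$.
\end{corollary}
\begin{proof}
By Theorem~\ref{thm:main} and Example~\ref{ex:disk}, the limit exists and equals
$\sigma=\|q_\zeta\|^2>0$, and $c\leq2M\sigma$ for all $M>2^{-\alpha}$. Hence
$c\leq2^{1-\alpha}\sigma$.

Conversely, choose $z_n\to\zeta$ with $q(z_n,z_n)\to c$. By the proof of
(i)$\Rightarrow$(ii) and the uniqueness of $\lambda$, we may assume that
$q_{z_n}\to q_\zeta$ weakly, so $q_\zeta(z_n)\to\sigma$. Write
$1-z_n\overline\zeta=\rho_ne^{i\theta_n}$ with $\rho_n>0$ and $|\theta_n|<\pi/2$.
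Then $1-\phi(z_n)\overline\lambda=(\sigma+o(1))\rho_n^\alpha e^{i\alpha\theta_n}$.
Since $1-|w|^2=2\operatorname{Re}(1-w)-|1-w|^2$ and
$\cos\alpha\theta_n\geq\cos(\alpha\pi/2)>0$, we obtain
\[
 1-|\phi(z_n)|^2=(2\sigma+o(1))\rho_n^\alpha\cos\alpha\theta_n,
 \qquad 1-|z_n|^2\leq2\rho_n\cos\theta_n.
\]
Concavity of $\log\cos$ gives $\cos\alpha\theta_n\geq(\cos\theta_n)^\alpha$, and
therefore $c\geq2^{1-\alpha}\sigma$.
\end{proof}

\begin{remark}
In \cite[Corollary 2]{dahlin} this limit is given as $c$. The factor
$2^{\alpha-1}$ is needed because $\Gamma_k(M,\zeta)$ begins to approach $\zeta$
at $M=2^{-\alpha}$ rather than at $M=\frac12$. For instance, the contractive
multiplier $\phi(z)=1-(1-z)^\alpha$ of \cite[\S4.2]{dahlin} has $q_1\equiv1$ and
$c=2^{1-\alpha}$.
\end{remark}

\section{Questions}

\begin{question}
Theorem~\ref{thm:main} places $c/\|q_\xi\|^2$ in the interval $[1,Ma_\lambda]$.
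This ratio is $1$ in the classical theorem and $2^{1-\alpha}$ in
Corollary~\ref{cor:dirichlet}. For which pairs of kernels is it independent of
the composition factor?
\end{question}

\end{document}
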